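\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Circuit}{\mathsf{Circuit}}
\newcommand{\MCSP}{\mathsf{MCSP}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{Hardness Magnification and Natural Proofs:\\An Elementary Proof of the Equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Hirahara, Oliveira, Pich, Rajgopal, and Santhanam showed that slightly superlinear circuit lower bounds for two gap versions of $\MCSP$ are equivalent to hardness of learning, to the absence of natural proofs, and to the existence of non-uniform pseudorandom functions. Their proof calls on the theorem that natural properties yield learning algorithms, and on a dichotomy between learning and pseudorandomness.

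We give a short, self-contained proof of all five equivalences. It uses neither of those theorems, nor the tools behind them: Goldreich--Levin decoding, direct product decoding, and the min-max theorem. Since the learner may be non-uniform, it is enough to predict a noticeable fraction of any given set of targets and then cover the class greedily. A hybrid argument and a stopping rule supply the predictor. The only concentration bound needed is Hoeffding's inequality.
\end{abstract}

\section{Introduction}

The natural proofs barrier \cite{RR97} says that, if strong pseudorandom functions exist, a broad family of arguments cannot prove superpolynomial circuit lower bounds. \emph{Hardness magnification} \cite{OS18} derives such lower bounds from barely superlinear ones for particular problems, notably variants of the minimum circuit size problem $\MCSP$. Chen et al.~\cite{CHOPRS} determined how the two are related: for suitable variants, the barely superlinear lower bound holds exactly when natural proofs do not exist. This paper proves their theorem from first principles.

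\subsection{Hardness Magnification and Natural Proofs}

Throughout, $N=2^n$. The definitions are collected in Section~\ref{s:prelim}.

\begin{theorem}[Equivalences for Hardness Magnification {\cite[Theorem 1]{CHOPRS}}]\label{thm:main}
Each of the five statements below implies the other four.
\begin{itemize}
\item[$(a)$] \textbf{Approximate MCSP is hard.}\\
$\MCSP[(n^c,0),(2^{n^\gamma},n^{-c})]\notin\Circuit[N^{1+\eps}]$ for some $c\ge1$, $\gamma\in(0,1)$, and $\eps>0$.
\item[$(b)$] \textbf{Worst-case gap MCSP is hard.}\\
$\MCSP[n^c,2^n/n^c]\notin\Circuit[N^{1+\eps}]$ for some $c\ge1$ and $\eps>0$.
\item[$(c)$] \textbf{Learning is hard.}\\
For some $\ell\ge1$ and $\gamma\in(0,1)$, no circuits of size $2^{O(n^\gamma)}$ with non-adaptive membership queries learn $\Circuit[n^\ell]$ to error $O(1/n^\ell)$ under the uniform distribution.
\item[$(d)$] \textbf{Natural properties do not exist.}\\
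There is $d\ge1$ such that no $\Circuit[\poly(N)]$-natural property is useful against $\Circuit[n^d]$.
\item[$(e)$] \textbf{Non-uniform pseudorandom functions exist.}\\
For each $a\ge0$ there are $d\ge1$ and distributions $\cD_n$ on $n$-variable functions in $\Circuit[n^d]$ that, for infinitely many $n$, $N^{-\omega(1)}$-fool oracle circuits of size $2^{an}$.
\end{itemize}
\end{theorem}

The proof in \cite{CHOPRS} has three substantial parts. We indicate what each requires and what takes its place here.

\begin{itemize}
\item[$(c)\to(d)$:] This is the theorem of Carmosino, Impagliazzo, Kabanets, and Kolokolova \cite{CIKK16}. It combines the Nisan--Wigderson generator \cite{NW94} with two list-decoding algorithms, one for the Hadamard code \cite{GL89} and one for direct products \cite{IJKW10}. We keep the generator. Both decoders are replaced by a single majority vote, which is analysed with a stopping rule.
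\item[$(c)\to(e)$:] This comes from Oliveira and Santhanam \cite{OS17}, who apply a small-support min-max theorem \cite{Alt94,LY94} and then invoke \cite{CIKK16}. Min-max serves to find one distinguisher that works for all targets. We let the distinguisher change with the set of targets not yet handled, and cover the class greedily. The implications $(c)\to(d)$ and $(c)\to(e)$ then have the same proof, and the learner is deterministic from the start.
\item[$(a),(b)\to(c)$:] These are two magnification lemmas, each with a sampling test followed by a derandomization. We need one reduction and no sampling: a circuit of size $N^{1+\eps}$ can afford to compare a hypothesis with the entire truth table.
\end{itemize}

\noindent\textbf{Earlier work.} The use of Nisan--Wigderson reconstruction as a membership query algorithm is due to \cite{IW01,CIKK16}, and the hybrid argument is Yao's \cite{Yao82}. Our design is made of residues modulo primes, a device familiar from group testing \cite{EGH07}. Boneh and Lipton \cite{BL93} used parities to amplify weak learners.

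Lemma~\ref{lem:xor} is a form of Yao's XOR Lemma. Its predictor fixes a prefix and votes over suffixes, as in Levin's proof \cite{Lev87,GNW95}. The closest analysis we know is that of Holenstein and Schoenebeck \cite{HS11}, who attach a hard set to each prefix and run a hybrid argument over these sets. The stopping rule is a shortcut through that line of reasoning. See also Drucker \cite{Dru10} for martingale arguments in query complexity, and Viola \cite{Vio} for another short proof of a version of the XOR Lemma.

Greedy covering and selection of a hypothesis on a test sample are standard. The error-patching step in $(b)\to(a)$ appears in \cite{CHOPRS}, following \cite{Hir18}. Pich \cite{Pic20} gives other routes from lower bounds to learning, which still rely on the amplification of \cite{CIKK16} and, for pseudorandom functions, on min-max. The area is surveyed in \cite{GNO26}.

\subsection{Concluding Remarks}

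The argument shows that $(c)$ is unaffected by allowing adaptive queries or bounded failure probability (Remark~\ref{rem:robust}), and that one sequence of distributions in $(e)$ serves every $a$. It relies on non-uniformity, which Theorem~\ref{thm:main} permits, so it does not recover the uniform learner of \cite{CIKK16}. The locality barrier, the other topic of \cite{CHOPRS}, is independent of Theorem~\ref{thm:main} and is not treated here.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}

$\Circuit[s]$ is the class of functions with fan-in two circuits of at most $s$ gates. We identify a function with its truth table. Function values are written as $\pm1$, so that a product is a parity. The \emph{error} of $h$ on $f$ is $\Pr_x[h(x)\ne f(x)]$. Random choices are uniform and independent unless stated otherwise. Circuit upper bounds, learners, and natural properties are required to work for all sufficiently large $n$.

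\subsection{Learning, Natural Properties, MCSP, and Pseudorandomness}

A \emph{learner} for $\cC$ with error $\eta$ is an oracle circuit, possibly randomized, that for every oracle $f\in\cC$ outputs the description of a circuit with error at most $\eta$ on $f$. It is \emph{non-adaptive} if its queries do not depend on the oracle's answers. As in \cite{CHOPRS}, the success probability is $1$ when none is specified.

A \emph{$\Circuit[\poly(N)]$-natural property useful against $\cC$} is a sequence of circuits of size $N^{O(1)}$ that accept at least an $N^{-O(1)}$ fraction of the $N$-bit truth tables and reject every function in $\cC$.

The YES instances of $\MCSP[(s,0),(t,\eta)]$ are the functions in $\Circuit[s]$. Its NO instances are the functions on which every circuit of size at most $t$ has error greater than $\eta$. The case $\eta=0$ is written $\MCSP[s,t]$.

The \emph{advantage} of a circuit against a distribution $\cD$ on functions is the absolute difference between its acceptance probabilities on $g\sim\cD$ and on a uniformly random function. The circuit may be a randomized oracle circuit, or an ordinary circuit that reads the truth table; we call the latter a \emph{test}. The distribution \emph{$\eta$-fools} a class of circuits if each has advantage at most $\eta$.

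\subsection{Technical Results}

We use the following textbook facts. For $s\ge n$, there are $2^{O(s\log s)}$ functions of $n$ variables in $\Circuit[s]$. A circuit can be evaluated from its description in polynomial size. A table of length $L$ can be indexed by a multiplexer of size $O(L)$; in particular, an oracle gate can be simulated from the truth table with $O(N)$ gates. The $n$-th prime is $O(n\log n)$, by Chebyshev's estimate.

\begin{lemma}[Sampling]\label{lem:sample}
Let $\Phi$ be a finite nonempty family of functions from a finite set $\Omega$ to $[-1,1]$, and let $\eta\in(0,1)$. There is a list of $t=O(\eta^{-2}\log(2|\Phi|))$ points of $\Omega$ on which the average of every $\varphi\in\Phi$ differs from $\E\varphi$ by less than $\eta$.
\end{lemma}

\begin{proof}
By Hoeffding's inequality \cite{Hoe63}, $t$ random points fail for a given $\varphi$ with probability at most $2e^{-t\eta^2/2}$. Take a union bound.
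\end{proof}

\section{Hardness Magnification and Natural Proofs}

\subsection{Equivalences}

We build learners out of circuits that see the target only at points fixed in advance.

\begin{definition}[Predictor]
A \emph{predictor} $Q$ is a circuit together with a list $q_1,\dots,q_p\in\bits^n$. For $f\colon\bits^n\to\{\pm1\}$ it defines the function $Q^f(x)=Q(x,f(q_1),\dots,f(q_p))$. Its size $|Q|$ is the number of gates plus $p$.
\end{definition}

The list depends on neither $f$ nor $x$. Thus $p$ non-adaptive queries suffice to write down a circuit for $Q^f$. In the next three lemmas all polynomials are absolute, and $\cF$ and $\cC$ are nonempty sets of $n$-variable functions.

\begin{lemma}[From a Test to a Predictor for Parities]\label{lem:hybrid}
Let $\cF\subseteq\Circuit[s]$, $k\ge1$, $1\le m\le n$, and $M=2^m$. There is a distribution $\cD$ on $m$-variable functions in $\Circuit[k(s+\poly(n))]$ with the following property. If a test $T$ has advantage at least $\alpha$ against $\cD$, then some predictor $P$ of size $|T|+O(kM^2)$ satisfies
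\[
\E_{f\in\cF,\;x_1,\dots,x_k\in\bits^n}\big[P^f(x_1,\dots,x_k)\,f(x_1)\cdots f(x_k)\big]\;\ge\;\alpha/M .
\]
\end{lemma}

\begin{lemma}[From Parities to Single Values]\label{lem:xor}
Let $\beta,\delta\in(0,1)$ and $(1-\delta)^k\le\beta$. Suppose that a predictor $P$ satisfies
\[
\E_{f\in\cF,\;x_1,\dots,x_k\in\bits^n}\big[P^f(x_1,\dots,x_k)\,f(x_1)\cdots f(x_k)\big]\;\ge\;3\beta .
\]
Then there is a predictor $Q$ of size $\poly(|P|,k,n,\log|\cF|,1/\beta)$ such that $Q^f$ has error at most $\delta$ on $f$ for at least a $\beta/k$ fraction of $f\in\cF$.
\end{lemma}

\begin{lemma}[From Some Targets to All Targets]\label{lem:cover}
Let $\rho,\delta\in(0,1)$. Suppose that for every nonempty $\cF\subseteq\cC$ there is a predictor $Q$ of size at most $S$ such that $Q^f$ has error at most $\delta$ on $f$ for at least a $\rho$ fraction of $f\in\cF$. Then $\cC$ has a deterministic non-adaptive learner with error $3\delta$ and size $\poly(S,n,\log|\cC|,1/\rho,1/\delta)$.
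\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We pass through one more statement, in which $M=2^m$.
\begin{itemize}
\item[$(*)$] There is $d\ge1$ such that, for every integer $b\ge1$ and infinitely many $m$, some distribution on $m$-variable functions in $\Circuit[m^d]$ gives every test of size at most $M^b$ advantage less than $M^{-b}$.
\end{itemize}
We show that $(a)\Rightarrow(c)\Rightarrow(*)$, that $(*)$ implies both $(d)$ and $(e)$, that each of these implies $(b)$, and that $(b)\Rightarrow(a)$.

\medskip\noindent
$(a)\Longrightarrow(c)$: Take $c,\gamma,\eps$ from $(a)$. If $(c)$ fails, $\Circuit[n^{c+1}]$ has a learner of size $2^{O(n^{\gamma/2})}$ with error $O(n^{-c-1})$. Fix its random bits. Given a truth table $f$, run the learner on $f$ and evaluate its output on all $N$ inputs. Accept if the output is a well-formed circuit with error at most $n^{-c}$ on $f$. For large $n$, every YES instance is accepted. The output has size at most $2^{n^\gamma}$, so every NO instance is rejected. The whole computation takes $N\cdot2^{O(n^{\gamma/2})}\le N^{1+\eps}$ gates, contrary to $(a)$.

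\medskip\noindent
$(c)\Longrightarrow(*)$: Suppose that $(*)$ fails. Fix $\ell\ge1$ and $\gamma\in(0,1)$, and put
\[
\cC=\Circuit[n^\ell],\qquad m=\lceil n^\gamma\rceil,\qquad \delta=n^{-\ell}/3,\qquad k=\lceil n/\delta\rceil .
\]
For any nonempty $\cF\subseteq\cC$, the distribution of Lemma~\ref{lem:hybrid} is supported on $\Circuit[m^d]$, where $d$ depends only on $\ell$ and $\gamma$. Since $(*)$ fails, there is $b$ such that, for all large $m$, every distribution on this class admits a test of size at most $M^b$ and advantage at least $M^{-b}$. Let $\beta=M^{-b-1}/3$. As $m=o(n)$, we have $(1-\delta)^k\le e^{-n}\le\beta$ for large $n$.

Note that $k$, $1/\delta$, and $\log|\cC|$ are polynomial in $n$. Lemmas~\ref{lem:hybrid} and~\ref{lem:xor} therefore give a predictor of size $M^{O(1)}$ with error at most $\delta$ on at least a fraction $\beta/k=M^{-O(1)}$ of $\cF$. Neither the constants nor the threshold for $n$ depend on $\cF$. By Lemma~\ref{lem:cover}, $\cC$ has a non-adaptive learner with error $n^{-\ell}$ and size $M^{O(1)}=2^{O(n^\gamma)}$. So $(c)$ fails.

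\medskip\noindent
$(*)\Longrightarrow(d)$: Take $d$ from $(*)$. A natural property useful against $\Circuit[n^d]$ would be, for some $b$ and all large $n$, a test of size at most $N^b$ with advantage at least $N^{-b}$ against every distribution on that class.

\medskip\noindent
$(*)\Longrightarrow(e)$: Choose lengths $n_1<n_2<\cdots$ and distributions $\cD_{n_b}$ such that $\cD_{n_b}$ witnesses $(*)$ for $b$. At other lengths choose $\cD_n$ arbitrarily. An oracle circuit of size $N^a$ becomes a test of size $O(N^{a+1})$, with no smaller advantage, once we fix its best random string and simulate its oracle gates. For all large $b$, its advantage at length $n_b$ is therefore below $N^{-b}$. Along this sequence of lengths, that is $N^{-\omega(1)}$.

\medskip\noindent
$(d)\Longrightarrow(b)$, $(e)\Longrightarrow(b)$: Suppose that $(b)$ fails, and let $d\ge1$ and $c=d+1$. Then circuits of size $N^2$ solve $\MCSP[n^c,N/n^c]$. Their negations reject all of $\Circuit[n^d]$, and by counting they accept all but $2^{O(N/n)}$ truth tables. They form a natural property, so $(d)$ fails. Reading the table through an oracle, they have size at most $N^3$ and advantage $1-o(1)$ against every distribution on $\Circuit[n^d]$. So $(e)$ fails for $a=3$.

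\medskip\noindent
$(b)\Longrightarrow(a)$: Suppose that a circuit of size $2^{\sqrt n}$ has error at most $n^{-c-2}$ on $f$. Correcting each mistake with $O(n)$ gates yields a circuit for $f$ of size $2^{\sqrt n}+O(N/n^{c+1})\le N/n^c$, for large $n$. Hence any circuit solving $\MCSP[(n^{c+2},0),(2^{\sqrt n},n^{-c-2})]$ also solves $\MCSP[n^c,N/n^c]$, and the lower bound transfers.
\end{proof}

\begin{remark}\label{rem:robust}
The proof of $(a)\Rightarrow(c)$ allows adaptive queries. It also allows a learner that succeeds only with probability $p\ge N^{-o(1)}$. No choice of random bits makes the circuit accept a NO instance, and there are $2^{\poly(n)}$ YES instances. By a union bound, the OR of $\poly(n)/p$ copies with suitably fixed random bits is correct. Since Lemma~\ref{lem:cover} produces a deterministic non-adaptive learner, all these versions of $(c)$ are equivalent.
\end{remark}

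\subsection{Proofs of the Lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:hybrid}]
Let $p_1,\dots,p_n$ be the first $n$ primes, and identify $\bits^m$ with $\{0,\dots,M-1\}$. A \emph{key} $z$ consists of $n$ tables $z_i\colon\mathbb{Z}/p_i\mathbb{Z}\to\bits$. It assigns to each $u<M$ the point
\[
z(u)=\big(z_1(u\bmod p_1),\dots,z_n(u\bmod p_n)\big)\in\bits^n .
\]
To sample from $\cD$, choose $f\in\cF$ and keys $z^1,\dots,z^k$ at random, and output the function
\[
g(u)=f(z^1(u))\cdots f(z^k(u)).
\]
With the keys hardwired, $g$ has circuits of size $k(s+\poly(n))$.

Let $r\in\{\pm1\}^M$ be random. Negating $T$ if necessary, we have $\E T(g)-\E T(r)\ge\alpha$. Define the hybrids $h_u=(g(0),\dots,g(u-1),r_u,\dots,r_{M-1})$, so that $h_0=r$ and $h_M=g$. The quantity $1+r_ug(u)$ equals $2$ if $r_u=g(u)$ and $0$ otherwise. Hence
\[
\E T(h_{u+1})-\E T(h_u)=\E\big[r_u\,T(h_u)\,g(u)\big].
\]
The left-hand sides sum to at least $\alpha$, so we can fix a $u$ for which the right-hand side is at least $\alpha/M$.

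Put $x_j=z^j(u)$, so that $g(u)=f(x_1)\cdots f(x_k)$. The bits of $x_1,\dots,x_k$ are $kn$ distinct key entries. By averaging, fix $r$ and all other key entries so that the expectation remains at least $\alpha/M$. Only $f$ and $x_1,\dots,x_k$ are now random, and we set $P^f(x_1,\dots,x_k)=r_uT(h_u)$.

It remains to implement $P$ as a predictor. Let $v<u$. Coordinate $i$ of $z^j(v)$ has been fixed unless $p_i$ divides $u-v$, in which case it is bit $i$ of $x_j$. Since $0<u-v<2^m$, fewer than $m$ primes divide $u-v$. So $z^j(v)$ ranges over at most $M$ points, which do not depend on $f$. Put these points on the list, for all $j$ and all $v<u$. A multiplexer of size $O(M)$ then recovers each $f(z^j(v))$ from $x_j$. This computes $h_u$ with $O(kM^2)$ gates and at most $kM^2$ listed points.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:xor}]
Let $A=P^f(x_1,\dots,x_k)f(x_1)\cdots f(x_k)$. For a sequence $\sigma$ of at most $k$ points, let $a_f(\sigma)$ be the expectation of $A$ given $f$ and given that $(x_1,\dots,x_k)$ begins with $\sigma$. If $\sigma$ has length less than $k$, call it \emph{good for $f$} when
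\[
\Pr_{x}\big[a_f(\sigma,x)\le\beta\big]\le\delta .
\]

\noindent\emph{Finding a good prefix.} Reveal $f$ and then $x_1,\dots,x_k$ in order, and \emph{stop} at the first $j\ge1$ with $a_f(x_1,\dots,x_j)\le\beta$. Whether we stop at $j$ is determined by $f,x_1,\dots,x_j$, so the mean of $A$ on that event is at most $\beta$. As $A\le1$ always,
\[
3\beta\;\le\;\E A\;\le\;\beta+\Pr[\text{we never stop}].
\]
On the other hand, from a prefix that is not good, the next step stops with probability greater than $\delta$. So the probability that we never stop and that none of the $k$ prefixes of lengths $0,\dots,k-1$ is good is at most $(1-\delta)^k\le\beta$. It follows that, with probability at least $\beta$, one of these $k$ prefixes is good for $f$. Averaging over its length and its value, we obtain a fixed $\sigma$ that is good for at least a $\beta/k$ fraction of $f\in\cF$.

\medskip
\noindent\emph{Voting.} For a sequence $y$ of $k-|\sigma|-1$ points, define
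\[
B_{f,x}(y)=P^f(\sigma,x,y)\prod_{q\text{ in }(\sigma,y)}f(q),
\qquad\text{so that}\qquad
\E_y B_{f,x}(y)=f(x)\,a_f(\sigma,x).
\]
Apply Lemma~\ref{lem:sample} with accuracy $\beta$ to the functions $B_{f,x}$, where $f\in\cF$ and $x\in\bits^n$. This gives $y^1,\dots,y^t$ with $t=O(\beta^{-2}(n+\log|\cF|))$. Let $Q^f(x)$ be the sign of $\sum_i B_{f,x}(y^i)$, with ties broken arbitrarily. Then $Q^f(x)=f(x)$ whenever $a_f(\sigma,x)>\beta$. In particular, the error is at most $\delta$ whenever $\sigma$ is good for $f$. Finally, $Q$ needs $f$ only on the list of $P$ and at the points of $\sigma,y^1,\dots,y^t$, so it is a predictor of the required size.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Start with $\cF=\cC$. Repeatedly take the predictor given for $\cF$, and delete from $\cF$ the functions on which it has error at most $\delta$. Each round shrinks $\cF$ by a factor of at least $1-\rho$, so $\cF$ is empty after $L\le1+\rho^{-1}\ln|\cC|$ rounds. We obtain predictors $Q_1,\dots,Q_L$ such that, for every $f\in\cC$, some $Q_i^f$ has error at most $\delta$ on $f$.

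By Lemma~\ref{lem:sample}, a fixed sample of $O(\delta^{-2}\log(2L|\cC|))$ points estimates the error of $Q_i^f$ on $f$ to within $\delta$, for all $i$ and all $f\in\cC$. The learner queries $f$ on this sample and on the lists of all the $Q_i$. It outputs a circuit $Q_i^f$ with the least error on the sample. That least error is at most $2\delta$, so the true error of the output is at most $3\delta$. All queries are fixed in advance, and the size is as claimed.
\end{proof}

\end{document}
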